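\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\kk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{H_{\rm free}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Convergence of the Particle-Hole Expansion\\ for the Fermi Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
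\maketitle

\begin{abstract}
We study the ground state energy of an impurity of finite mass that interacts with an ideal Fermi gas through a point interaction in two or three dimensions. Restricting the Hamiltonian to states with at most $n$ particle-hole pairs gives a decreasing sequence of upper bounds, which starts with the ansatz of F.~Chevy. We prove that these bounds and the true energy have thermodynamic limits, and that the error at order $n$ decays faster than every inverse power of $n$. This holds at every coupling strength, including unitarity. All masses are allowed in two dimensions, and in three dimensions we cover the stability range of Moser and Seiringer. The proof rests on an inequality for relative entropies which shows that the number of excitations changes only slowly from one energy scale to the next.
\end{abstract}

\section{Introduction}

An impurity of mass $M<\infty$ moves with $N$ identical fermions in the periodic box $\T=(\R/L\Z)^d$, $d\in\{2,3\}$, and interacts with each of them through a potential of zero range. This system is the \textit{Fermi polaron}. Its formal Hamiltonian reads
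\begin{equation}\label{formal}
 -\frac1M\Delta_y-\sum_{i=1}^N\Delta_{x_i}-g\sum_{i=1}^N\delta(x_i-y).
\end{equation}
We use the standard renormalization of \eqref{formal}, cf.\ \cite{DFT,GL2,MS1}. Let $p=-i\nabla_y$, let $a_k$ annihilate a fermion of momentum $k\in\frac{2\pi}L\Z^d$, and put $c_M=1+1/M$,
$$
 \Hf=\frac{p^2}M+\sum_kk^2a_k^*a_k,\qquad
 \psi_R=\frac1{L^{d/2}}\sum_{|k|\le R}e^{iky}a_k,\qquad
 \frac1{g_R}=\alpha+\frac1{L^d}\sum_{|k|\le R}\frac1{c_Mk^2+1}.
$$
The parameter $\alpha\in\R$ is an affine function of the logarithm of the two-body binding energy if $d=2$, and of the inverse scattering length if $d=3$. For $\lambda>1$ and $A=\Hf+\lambda$ set $G=\lim_{R\to\infty}A^{-1}\psi_R^*$ and $\phi=\lim_{R\to\infty}(g_R^{-1}-\psi_RA^{-1}\psi_R^*)$. The Hamiltonian is given by the quadratic form
\begin{equation}\label{form}
 H(\Psi)=\sprod\Phi{A\Phi}+\sprod\xi{\phi\xi}-\lambda\norm\Psi^2,\qquad\Psi=\Phi+G\xi .
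\end{equation}
Here $\Phi$ lies in the form domain of $A$, and $\xi$ in that of $\log A$ ($d=2$) or $A^{1/2}$ ($d=3$).

We fix a Fermi energy $\mu>0$ and take $N=N(\mu):=|\{k:k^2\le\mu\}|$. The Fermi sea then has energy $E_0(\mu)=\sum_{k^2\le\mu}k^2$. Let $E(\mu)$ be the ground state energy of $H$, and let $E^{(n)}(\mu)$ be the infimum of $H$ over normalized states in which at most $n$ fermions have $k^2>\mu$. The sequence
$$
 E_0(\mu)\ge E^{(1)}(\mu)\ge E^{(2)}(\mu)\ge\dots\ge E(\mu)
$$
is the \textit{particle-hole expansion}. In a fixed box it ends at $n=N(\mu)$, a number proportional to the volume. The question is whether it converges uniformly in the volume.

Our \textbf{main result} is that it does, for every value of $\alpha$. The limits
\begin{equation}\label{limits}
 e_n(\mu)=\lim_{L\to\infty}\big(E^{(n)}(\mu)-E_0(\mu)\big),\qquad
 e_\infty(\mu)=\lim_{L\to\infty}\big(E(\mu)-E_0(\mu)\big)
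\end{equation}
exist, and
\begin{equation}\label{rate}
 0\le e_n(\mu)-e_\infty(\mu)\le C\exp\big(-e^{c\sqrt{\log n}}\big).
\end{equation}

The first order of the expansion was introduced by Chevy \cite{Chevy}. Combescot and Giraud \cite{CG} computed the second order and gave a heuristic argument for rapid convergence. Comparisons with diagrammatic Monte Carlo calculations support this far from weak coupling \cite{PS,VRV,KP}, and the expansion has become a standard tool of the subject.

Rigorous results have been much more limited. The polaron and molecule energies were shown to be upper bounds in \cite{GL2}. Linden and Mitrouskas \cite{LM} proved that Chevy's energy is asymptotically correct for $d=2$ and $M=\infty$ at high density, which is a weak coupling limit. Mitrouskas \cite{Mi} extended this to $M>1.225$, the range in which stability was proved in \cite{GL1}. For $d=3$, Moser and Seiringer proved stability \cite{MS1} and showed that the energy shift due to the impurity is bounded uniformly in the volume \cite{MS2}. To our knowledge, neither the convergence of the expansion at fixed coupling nor the existence of $e_\infty(\mu)$ for a mobile impurity has appeared in the literature.

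The difficulty lies at the Fermi surface. The modes within energy $m$ of it are coupled to the impurity with strength $\sqrt m$, so a simple energy estimate allows them to carry $m^{-1/2}$ excitations. If a static impurity is coupled to finitely many orbitals, the Pauli principle gives a far better bound. This is the basis of the work of Bravyi and Gosset \cite{BG}; see \cite{ABC,JJP} for recent progress. A mobile impurity, however, is coupled to infinitely many partial waves, and at strong coupling there is no expansion that controls their sum.

We replace the number of partial waves by an entropy. The fermions near the Fermi surface form a chiral field that passes the impurity once. A state of low energy looks almost like the Fermi sea on the incoming side and on the outgoing side. We deduce that the numbers of excitations at neighbouring energy scales nearly agree. The error involves the entanglement entropy between this field and the remaining degrees of freedom, and that entropy is bounded through the number of excitations at higher scales. This closes an induction. The argument is motivated by the $g$-theorem of boundary field theory \cite{AL,FK,CST}. It uses a sum rule for relative entropies, and the resulting bound of entropy differences by the energy, which we take from work on the quantum null energy condition \cite{Wall,CF,HL1,HL2}.

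Section \ref{S:main} contains the precise statement. In Section \ref{S:prelim} we write the Hamiltonian as a linear coupling to the modes of bounded momentum. The entropy inequality is proved in Section \ref{S:entropy} and applied in Section \ref{S:soft}. Section \ref{S:final} completes the proof. Three technical lemmas are proved in Appendices A--C.

\section{Main result}\label{S:main}

Let $\Lambda(M)$ be the constant of Moser and Seiringer \cite{MS1}, recalled in \eqref{Lambda} below.

\begin{thm}\label{main}
Let $d=2$ and $M>0$, or let $d=3$ and $\Lambda(M)<1$. Let $\alpha\in\R$ and $\mu>0$. Then the limits \eqref{limits} exist. There are $c,C,L_0>0$, depending only on $d,M,\alpha,\mu$, such that for all $n\ge1$ and $L\ge L_0$
\begin{gather}
 |E(\mu)-E_0(\mu)-e_\infty(\mu)|\le CL^{-1/8},\label{main1}\\
 0\le E^{(n)}(\mu)-E(\mu)\le C\exp\big(-e^{c\sqrt{\log n}}\big)+CL^{-1/8}.\label{main2}
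\end{gather}
In particular, \eqref{rate} holds.
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item (Masses) In \cite{MS1}, $\Lambda(M)<1$ is shown analytically for $M\ge1.76$, and by numerical evaluation of \eqref{Lambda} for $M\ge0.36$. The latter range contains the case of equal masses.
\item (Coupling) Nothing is assumed about the nature of the ground state. The total momentum is not fixed in the definition of $E^{(n)}(\mu)$, so the expansion contains the polaron ansatz as well as the molecule ansatz with a hole at the Fermi surface. The theorem also applies at couplings where these states compete.
\item (Rate) An accuracy $\delta$ is reached with $\exp(C(\log\log\delta^{-1})^2)$ pairs. We do not know whether the convergence is geometric. We have not tracked the constants, so the theorem gives no numerical error bar at $n=1$.
\item (Thermodynamic limit) The existence of the limit was taken as a hypothesis in \cite{LM}, where $M=\infty$. Here it is a consequence of the bound on the number of excitations.
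\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{S:prelim}

From now on $L$ is large, $\ell=\log L$, and $c,C>0$ are constants that depend only on $d,M,\alpha,\mu$. We write $Q(\Psi)$ for the value of a quadratic form or the expectation of an operator $Q$.

Let $\omega_k=k^2-\mu$. An \textit{excitation} is a particle with $\omega_k>0$ or a hole with $\omega_k\le0$. We allow all particle numbers and consider
$$
 K=H-E_0(\mu)-\mu\,(N-N(\mu)).
$$
Let $\EE=\EE(L)$ be the infimum of $K$. Let $\EE_n=\EE_n(L)$ be its infimum over states with at most $n$ particles and at most $n$ holes.

We split the momenta into $U=\{|k|>k_0\}$ and $I=\{|k|\le k_0\}$, where $k_0^2\ge\mu+2$. Put $N_U=\sum_Ua_k^*a_k$, $T_U=\sum_U\omega_ka_k^*a_k$, and from now on
$$
 A=p^2/M+T_U+\lambda .
$$
Define $G_U$, $\phi_U$ and the form $K_U$ as in \eqref{form}, with this $A$ and with the sum in $\psi_R$ restricted to $U$. The form $K_U$ does not involve the modes in $I$. With $\psi_I=L^{-d/2}\sum_Ie^{iky}a_k$ we have
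\begin{equation}\label{split}
 K(\Psi)=K_U(\Psi)+\Big\langle\Psi,\sum_{k\in I}|\omega_k|\nu_k\Psi\Big\rangle-2\Re\sprod\xi{\psi_I\Psi},
 \qquad\Psi=\Phi+G_U\xi,
\end{equation}
where $\nu_k$ counts the excitations in mode $k$. To see this, evaluate
\begin{equation}\label{pair}
 \Hf(\Psi_R)-2\Re\sprod\xi{\psi_R\Psi_R}+g_R^{-1}\norm\xi^2
\end{equation}
on the vector $\Psi_R$ obtained from $\Psi$ by restoring the cutoff in $G$, or in $G_U$. Completing the square and letting $R\to\infty$ gives \eqref{form} in the first case and leads to \eqref{split} in the second. The limits agree because, at fixed $N$, the difference of the two vectors $\Psi_R$ tends to zero in $H^1$.

The same argument applies to $b\Psi$ for a smooth real function $b(y)$, since $[b,A^{-1}]\psi_R^*\xi$ converges in $H^1$. It shows that $\xi$ is replaced by $b\xi$, and that \eqref{pair} yields the IMS formula
\begin{equation}\label{IMS}
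 \sum_jK_U(b_j\Psi)=K_U(\Psi)+\frac1M\sum_j\norm{\,|\nabla b_j|\Psi}^2\qquad\text{if }\sum_jb_j^2=1 .
\end{equation}

\begin{lemma}\label{L:UV}
For suitable $k_0$ and $\lambda$, independent of $L$, the form $K_U$ is closed and
$$
 K_U(\Psi)+\lambda\norm\Psi^2\ge c\Big(\norm{A^{1/2}\Phi}^2+\norm{A^{(d-2)/4}\xi}^2+\sprod\Psi{(N_U+1)^{3/4}A^{1/4}\Psi}\Big).
$$
\end{lemma}

The proof is given in Appendix A. By the lemma and \eqref{split}, $\EE\ge-C$ and $K$ has compact resolvent.

We shall replace the modes in $I$ by other families of modes. A \textit{bath} consists of a measure space $X$, a real function $\omega$ on $X$, and a form factor $v:y\mapsto v_y\in L^2(X)$ with $\norm v:=\sup_y\norm{v_y}\le C$. We use the Fock representation whose vacuum $\Omega$ has the modes $\{\omega\le0\}$ filled. The operator $\nu(f)$ is the sum of $f$ over all excitations. A unitary $J$ on $L^2(X)$ that preserves the filled subspace has a second quantization $\Gamma(J)$, with $\Gamma(J)\Omega=\Omega$ and $\Gamma(J)a(f)\Gamma(J)^*=a(Jf)$. On the tensor product of the space of $K_U$ with this Fock space we define
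$$
 K[v]=K_U+\nu(|\omega|)+W(v),\qquad W(v)(\Psi)=2\Re\sprod{B\Psi}{a(v_y)\Psi},\qquad B\Psi=-(-1)^{N_U}\xi .
$$
By \eqref{split}, $K$ is the case $X=I$, $v_y(k)=L^{-d/2}e^{-iky}$. For $Y\subset X$ put
$$
 V_Y=K[v]-W(\one_Yv)-\inf K[v],\qquad V_m=V_{\{|\omega|\le m\}} .
$$
This is the excess energy after the modes in $Y$ have been decoupled. The next lemma also holds when $y$ is confined to a ball of radius at least $1$.

\begin{lemma}\label{L:bath}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The forms $K[v]-\inf K[v]+1$ and $K_U+\lambda+\nu(|\omega|)$ are comparable, and they dominate $cB^*B$. Adding uncoupled modes does not change $\inf K[v]$. Changing $v$ by $\delta$ in norm, or $\omega$ by a factor $1+O(\delta)$, changes it by $O(\delta)$.
\item If $|f|\le\one_Y$, then $\pm W(fv)\le V_Y$. Moreover $\nu(|\omega|\one_Y)\le V_Y$, and $V_{Y'}\le2V_Y$ for $Y'\subset Y$.
\end{enumerate}
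\end{lemma}

\begin{proof}
Part (a) follows from $|W(v)(\Psi)|\le2\norm v\norm{B\Psi}\norm\Psi$, Lemma \ref{L:UV}, and the bound $\inf K[v]\le C$ obtained from the vacuum.

If $|f|=1$, then $K[fv]$ is unitarily equivalent to $K[v]$. Every $f$ with $|f|\le1$ is the mean of two such functions, so $K[fv]\ge\inf K[v]$. Applying this to $\one_{X\setminus Y}\mp f$ gives the first claim of (b). The form $V_Y-\nu(|\omega|\one_Y)$ acts trivially on the modes in $Y$, so it has the same infimum as $V_Y\ge0$. Finally, $V_{Y'}=V_Y+W(\one_{Y\setminus Y'}v)$.
\end{proof}

\section{Entropy inequality for a chiral field}\label{S:entropy}

Let $\kk$ be a finite-dimensional Hilbert space, and let $\omega=-i\,d/dx$ on $L^2(\R;\kk)$. Let $\FF$ be the Fock space with $\{\omega\le0\}$ filled, and $H_0=\nu(|\omega|)$. Let $\KK$ be a finite-dimensional Hilbert space with a parity operator. In this section we consider
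\begin{equation}\label{chiral}
 \mathsf K=h+H_0+\sum_j\big(B_j^*\otimes a(u_j)+B_j\otimes a^*(u_j)\big)\qquad\text{on }\KK\otimes\FF .
\end{equation}
The sum is finite, $h=h^*$ is an even and the $B_j$ are odd operators on $\KK$, and $u_j\in C_c^\infty((-r,r);\kk)$. We assume that a constant has been added to $h$ so that $\mathsf K\ge0$. For $\eta>0$ put
$$
 \beta_\eta(\omega)=2\arctan\frac\omega\eta,\qquad
 \NN_\eta=\nu(|\omega|\beta_\eta')=\nu\Big(\frac{2\eta|\omega|}{\omega^2+\eta^2}\Big).
$$
Thus $\NN_\eta$ counts the excitations with energy of order $\eta$.

Let $\FF_0$ be the space of vectors obtained by applying to $\Omega$ a polynomial in the $a(f),a^*(f)$ with $f\in C_c^\infty(\R_-;\kk)$. It is a form core for $H_0$. Indeed, by Wick's theorem it suffices that the functions $\one_{\pm\omega>0}\hat f$ be dense in $L^2(\R_\pm,(1+|\omega|)d\omega;\kk)$. This holds because a nonzero tempered distribution with one-sided spectrum cannot vanish on $\R_-$.

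\begin{prop}\label{P:entropy}
Let $\Psi\in\KK\otimes\FF_0$ be a unit vector of definite parity, and let $s(\Psi)$ be the entropy of its reduced state on $\KK$. Let $\eta,\eta'>0$ and $\Psi'=\Gamma(e^{i(\beta_{\eta'}-\beta_\eta)})\Psi$. Then
$$
 \NN_\eta(\Psi)-\NN_{\eta'}(\Psi)\le\frac{s(\Psi)}\pi+2rH_0(\Psi)+\frac2\eta\big(\mathsf K(\Psi)+\mathsf K(\Psi')\big).
$$
\end{prop}

The point is that $\dim\kk$ does not appear. The proof needs some notation and two lemmas.

Let $\mathcal T$ be the additive group generated by the functions $b\omega$, $b\ge0$, and $\beta_\eta$, $\eta>0$. Write $\theta_1\preceq\theta_2$ if $\theta_2-\theta_1$ is a sum of these generators. Put $F_\theta=e^{-i\theta(\omega)}L^2(\R_+;\kk)$, so that $F_{b\omega}=L^2((b,\infty);\kk)$. The functions $e^{-ib\omega}$ and $e^{-i\beta_\eta}=(\eta-i\omega)/(\eta+i\omega)$ are bounded and analytic in the lower half-plane. By the Paley--Wiener theorem, $F_{\theta_2}\subset F_{\theta_1}$ if $\theta_1\preceq\theta_2$. Such inclusions were studied in \cite{LW}.

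Let $\MM(F)$ be the von Neumann algebra generated by $a(f)$, $f\in F$. Let $D$ be the normal-ordered second quantization of $\mathsf d=\frac12(x\omega+\omega x)$. We use the following facts \cite{Wa}. The vector $\Omega$ is cyclic and separating for $\MM(F_0)$, with modular operator $e^{-2\pi D}$. The commutant is $Z\MM(F_0^\perp)Z^*$, where $Z$ equals $1$ on even and $i$ on odd vectors. Conjugation with $\Gamma(e^{-i\theta})$ gives the same statements for $F_\theta$, with $D$ replaced by
$$
 D_\theta=D-\nu(|\omega|\theta').
$$

Let $\Psi$ be a unit vector in the tensor product of $\FF$ with some other space, whose reduced state on $\FF$ commutes with parity. Denote by $S_\Psi(\theta)$ and $\bar S_\Psi(\theta)$ Araki's relative entropies of this state with respect to the vacuum, on $\MM(F_\theta)$ and on $\MM(F_\theta^\perp)$. Since $Z$ preserves both states, $\bar S_\Psi(\theta)$ is also the relative entropy on $\MM(F_\theta)'$. By monotonicity of relative entropy \cite{OP}, $S_\Psi$ decreases and $\bar S_\Psi$ increases with respect to $\preceq$.

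We call $\Psi$ \textit{regular} if $\nu(\mathsf h)(\Psi)<\infty$, where $\mathsf h=1+\omega^2+\mathsf d^2$ is a form sum, which commutes with the sign of $\omega$. In that case $|D_\theta|(\Psi)<\infty$ for all $\theta\in\mathcal T$. Vectors in $\KK\otimes\FF_0$ are regular, and $\Gamma(e^{i\theta})$ preserves regularity. So does $e^{-it\mathsf K}$, by the Dyson series, because $a(u)$ and $a^*(u)$ are bounded by $C\norm{\mathsf h^{1/2}u}$ on the form domain of $\nu(\mathsf h)$.

\begin{lemma}\label{L:sum}
Let $\Psi$ be regular.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\Psi$ has finite Schmidt rank and that $S_\Psi(\theta)<\infty$ for one $\theta$. Then $S_\Psi$ and $\bar S_\Psi$ are finite on $\mathcal T$, and
$|S_\Psi(\theta)-\bar S_\Psi(\theta)-2\pi D_\theta(\Psi)|\le s(\Psi)$.
\item If $\theta_1\preceq\theta_2$, then $S_\Psi(\theta_1)\le S_\Psi(\theta_2)+2\pi\norm{\theta_2'-\theta_1'}_\infty H_0(\Psi)$. The same bound holds for $\bar S_\Psi$, with $\theta_1$ and $\theta_2$ exchanged.
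\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the Schmidt rank is finite. Let $\rho$ be the reduced state on the auxiliary space $\KK'$, which we shrink so that $\rho$ is faithful. Let $\hat S(\theta)$ be the relative entropy of $\Psi$ on $\MM(F_\theta)'\otimes\mathcal B(\KK')$ with respect to the product of the vacuum and $\rho$. It increases with $\theta$, and $\hat S\ge\bar S_\Psi$.

Let $\Omega_\rho\in\KK'\otimes\KK'$ be the standard purification of $\rho$, and let $\zeta$ be a unit eigenvector of $\rho$ with eigenvalue $q$. Apply Lemma \ref{L:modular} to the algebra $\MM(F_\theta)\otimes1\otimes\mathcal B(\KK')$, the reference vector $\Omega\otimes\Omega_\rho$ and the vector $\Psi\otimes\zeta$. The two relative entropies are $S_\Psi(\theta)-\log q$ and $\hat S(\theta)$, and the modular operator is $e^{-2\pi D_\theta}\otimes\rho^{-1}\otimes\rho$. Hence $S_\Psi(\theta)$ is finite if and only if $\hat S(\theta)$ is, and then
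\begin{equation}\label{sumrule}
 S_\Psi(\theta)-\hat S(\theta)=2\pi D_\theta(\Psi)-s(\Psi).
\end{equation}
The two functions are monotone in opposite directions, and any two elements of $\mathcal T$ have a common upper bound. So finiteness at one point implies finiteness everywhere. Now \eqref{sumrule} gives one half of (a), and subtracting \eqref{sumrule} at $\theta_1$ and $\theta_2$ gives (b) for $S_\Psi$. The other halves follow by exchanging $\MM(F_\theta)$ and its commutant.

For (b) with infinite rank, truncate the Schmidt decomposition to a total weight $q$ and normalize. By Donald's identity \cite{OP}, the truncated state has relative entropy at most
$$
 q^{-1}\big(S_\Psi(\theta_2)-q\log q-(1-q)\log(1-q)\big)
$$
at $\theta_2$. Let $q\to1$ and use lower semicontinuity at $\theta_1$.
\end{proof}

Outside the interaction region, the free energy $H_0$ in (b) can be replaced by the excess energy $\mathsf K$ of the interacting system.

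\begin{lemma}\label{L:out}
Let $\Psi\in\KK\otimes\FF$ be a regular unit vector of definite parity. Then
$$
 S_\Psi(r\omega)\le S_\Psi(r\omega+\beta_\eta)+\frac{4\pi}\eta\mathsf K(\Psi),\qquad
 \bar S_\Psi(-r\omega)\le\bar S_\Psi(-r\omega-\beta_\eta)+\frac{4\pi}\eta\mathsf K(\Psi).
$$
\end{lemma}

\begin{proof}
Let $t\ge2r$ and $\Psi_t=e^{-it\mathsf K}\Psi$. The free evolution is the translation to the right, and even observables localized in $(r,\infty)$ commute with the interaction. Odd observables have zero expectation. Hence the state $\Psi_t$ on $(r+t,\infty)$ is the translate of the state $\Psi$ on $(r,\infty)$.

We now detach the interacting system. Add a second copy of the field, in its vacuum. Choose $\gamma\in C_c^\infty(-1,1)$ equal to $\pi/2$ on $[-\frac12,\frac12]$, and let $\mathsf R(x)$ rotate the two copies into each other by the angle $\gamma(x/t)$. By the standard theory of fermionic currents \cite{CR,Wa}, there is an even unitary $\mathsf U$ with $\mathsf Ua(f)\mathsf U^*=a(\mathsf Rf)$, and
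\begin{equation}\label{schwinger}
 \mathsf U^*(H_0^{(1)}+H_0^{(2)})\mathsf U=H_0^{(1)}+H_0^{(2)}+\mathsf J+c_{\gamma,\kk}/t .
\end{equation}
Here $\mathsf J$ is the normal-ordered second quantization of $-i\mathsf R^*\mathsf R'$. The last term is the vacuum expectation, and its dependence on $t$ follows by scaling.

Put $\Phi=\mathsf U(\Psi_t\otimes\Omega)$. This vector is regular. Indeed, $\mathsf R^*$ is bounded on the form domain of $\mathsf h$, and its blocks between positive and negative frequencies have kernels that are Schwartz functions on a quadrant. They therefore remain Hilbert--Schmidt after multiplication by $\mathsf h^{1/2}$.

Let $\mathsf K^{(2)}\ge0$ be the operator \eqref{chiral} built from the second copy. Since $\mathsf R(u_j\oplus0)=0\oplus u_j$, conjugation with $\mathsf U$ turns its interaction into that of the first copy. The current $\mathsf J$ changes the parity of the second copy, so it has zero expectation in $\Psi_t\otimes\Omega$. Thus \eqref{schwinger} gives
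$$
 H_0^{(1)}(\Phi)\le(H_0^{(1)}+\mathsf K^{(2)})(\Phi)=\mathsf K(\Psi)+c_{\gamma,\kk}/t .
$$
On the first copy, $\Phi$ agrees with $\Psi_t$ in $(r+t,\infty)$. Apply Lemma \ref{L:sum}(b) to $\Phi$ and this copy, with $\theta_1=(r+t)\omega$ and $\theta_2=\theta_1+\beta_\eta$. Since $\norm{\beta_\eta'}_\infty=2/\eta$, the limit $t\to\infty$ gives the first inequality. The second follows in the same way from the evolution to time $-t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:entropy}]
Since $\FF_0\subset\MM(F_0)'\Omega$, the state $\Psi$ is dominated on $\MM(F_0)$ by a multiple of the vacuum. So $S_\Psi(0)<\infty$, and Lemma \ref{L:sum}(a) applies. Put $\vartheta=\beta_{\eta'}-\beta_\eta$ and note that $S_{\Psi'}(\theta)=S_\Psi(\theta+\vartheta)$. The first inequality of Lemma \ref{L:out} for $\Psi'$, the second for $\Psi$, and monotonicity give
\begin{align*}
 S_\Psi(r\omega+\vartheta)&\le S_\Psi(r\omega+\beta_{\eta'})+\tfrac{4\pi}\eta\mathsf K(\Psi')\le S_\Psi(-r\omega)+\tfrac{4\pi}\eta\mathsf K(\Psi'),\\
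 \bar S_\Psi(-r\omega)&\le\bar S_\Psi(-r\omega-\beta_\eta)+\tfrac{4\pi}\eta\mathsf K(\Psi)\le\bar S_\Psi(r\omega+\vartheta)+\tfrac{4\pi}\eta\mathsf K(\Psi).
\end{align*}
Add these and apply Lemma \ref{L:sum}(a) at $r\omega+\vartheta$ and at $-r\omega$:
$$
 2\pi(D_{r\omega+\vartheta}-D_{-r\omega})(\Psi)\le2s(\Psi)+\tfrac{4\pi}\eta\big(\mathsf K(\Psi)+\mathsf K(\Psi')\big).
$$
This is the claim, because $D_{r\omega+\vartheta}-D_{-r\omega}=\NN_\eta-\NN_{\eta'}-2rH_0$.
\end{proof}

\section{Modes near the Fermi surface}\label{S:soft}

We return to the polaron. The aim of this section is the following bound.

\begin{prop}\label{P:soft}
There is $\Theta\le\exp(C(\log\ell)^2)$ such that, for all $m\ge L^{-1/4}$,
\begin{equation}\label{key}
 V_m\le\Theta\,(K-\EE+m).
\end{equation}
\end{prop}

The proof passes from a scale $\eps$ to the scale $\eps^2$. Let $L^{-1/8}\le\eps\le\eps_*$, where $\eps_*$ is a small constant. Fix $\chi\in C_c^\infty(-2,2)$ of Gevrey class $2$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We define an auxiliary model $\widetilde K=\widetilde K[\tilde v]$, in which the impurity is confined to $|y|\le1/\eps$ and the bath has two parts. The \textit{hard} modes are the $k\in I$ with $|\omega_k|>\eps$, with form factor $(1-\chi(\omega_k/\eps)^2)^{1/2}v_y(k)$. The \textit{soft} modes are the points $(\omega,\sigma)\in\R\times S^{d-1}$, with form factor
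$$
 u_y=\chi(\omega/\eps)\,w_y,\qquad
 w_y(\omega,\sigma)=\frac{(\mu+\omega)^{(d-2)/4}}{\sqrt{2(2\pi)^d}}\,e^{-i\sqrt{\mu+\omega}\,\sigma\cdot y}.
$$
We write $\widetilde\EE$ and $\widetilde V_Y$ for the corresponding quantities.

\begin{lemma}\label{L:aux}
Let $m\ge\eps^2$ and $\Theta\ge2$. If \eqref{key} holds for one of the models $K$, $\widetilde K$, then it holds for the other with $\Theta$ replaced by $C\Theta$.
\end{lemma}

\begin{proof}
Let $t=1/(\Theta-1)$ and $f(\omega)=1+t\one_{|\omega|\le m}$. Inequality \eqref{key} is equivalent to $\inf K[fv]\ge\EE-(1+t)m$. It therefore suffices to show that, uniformly in $t\in[0,1]$,
$$
 |\inf K[fv]-\inf\widetilde K[f\tilde v]|\le C\eps^2 .
$$
By \eqref{IMS} and translation invariance, confining the impurity costs $O(\eps^2)$. Next, the isometry $\varphi\mapsto\chi\varphi\oplus(1-\chi^2)^{1/2}\varphi$ into two copies of the bath intertwines the energies. It only adds uncoupled modes. The second copy gives the hard modes.

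Let $[k]$ be the lattice point nearest to $k\in\R^d$. Regard the first copy as a space of functions that are constant on the lattice cells, and add its orthogonal complement in $L^2(\R^d)$ as uncoupled modes. This yields the energy $\omega_{[k]}$ and the form factor
$$
 (2\pi)^{-d/2}f(\omega_{[k]})\chi(\omega_{[k]}/\eps)e^{-i[k]y}.
$$
Replacing $[k]$ by $k$ changes the form factor by $O((\eps L)^{-1}+L^{-1/2})$ in norm. Its part in the shell $|\omega_k|\le L^{-1/2}$ has norm $O(L^{-1/4})$. Remove this part. On the remaining coupled modes $\omega_{[k]}/\omega_k=1+O(L^{-1/2})$, so we may replace the energies and then restore the coupling to the shell. By Lemma \ref{L:bath}(a), the total error is $O(L^{-1/4})=O(\eps^2)$. In polar coordinates we arrive at the soft modes.
\end{proof}

\begin{lemma}\label{L:step}
If $\widetilde K$ satisfies \eqref{key} for all $m\ge\eps$ with some $\Theta\ge2$, then it satisfies \eqref{key} for all $m\ge\eps^2$ with $\Theta$ replaced by $C\ell^6\Theta$.
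\end{lemma}

\begin{proof}
Call the impurity, the modes in $U$ and the hard modes together the \textit{system}. It suffices to consider unit vectors $\Psi$ of definite parity that are finite sums of products of a vector in the form domain of the system and a vector in $\FF_0$. Here $\FF_0$ is built from a finite-dimensional subspace of $L^2(S^{d-1})$ that may depend on $\Psi$. Fix such a $\Psi$ and $m_0\in[\eps^2,\eps]$. Let $H_0$ and $\NN_\eta$ refer to the soft modes, and put
$$
 \kappa=\widetilde K(\Psi)-\widetilde\EE,\qquad
 Q=\ell^2\Theta\Big(1+\frac\kappa{m_0}\Big),\qquad
 \mathcal Z=\sup_{\eta\ge m_0}\NN_\eta(\Psi)<\infty .
$$
Let $V(m)=\widetilde V_Y(\Psi)$, where $Y$ is the set of soft modes with $|\omega|\le m$. We have to show that $V(m_0)\le C\ell^4m_0Q$. The hypothesis and Lemma \ref{L:bath}(b) give
\begin{equation}\label{top}
 H_0(\Psi)\le V(\infty)=V(2\eps)\le C\Theta(\kappa+\eps)\le C\eps Q/\ell^2 .
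\end{equation}

\textit{Step 1: the entropy of the system.} The operator
$$
 \mathsf Y=(d+1)\Big(\log(2+L|p|)+\sum_{k\in U\text{ or hard}}\log(2+L|k|)\,\nu_k\Big)
$$
satisfies $\operatorname{Tr}e^{-\mathsf Y}\le C$. By the Gibbs variational principle, $s(\Psi)\le\mathsf Y(\Psi)+C$. H\"older's inequality gives $\sum_U\omega_k^{1/4}\nu_k\le N_U^{3/4}T_U^{1/4}$. By Lemma \ref{L:UV}, the impurity and the modes in $U$ therefore contribute at most $C\ell(1+\kappa)$. The expected number of hard excitations is at most
$$
 \sum_{m=2^j\eps\le C}m^{-1}\widetilde V_{2m}(\Psi)\le C\Theta(\kappa/\eps+\ell).
$$
Hence $s(\Psi)\le CQ$.

\textit{Step 2: the coupling in terms of the number of excitations.} We claim that
\begin{equation}\label{VZ}
 V(m)\le Cm\,(Q+\ell\mathcal Z)\qquad\text{for all }m\ge m_0 .
\end{equation}
For $m\ge\eps/8$ this follows from \eqref{top}. For $m<\eps/8$, let $\tau$ be the odd continuous function that equals $4\omega$ on $[0,m]$, is affine on $[m,\eps]$ and equals $\omega$ on $[\eps,\infty)$. Define a unitary on the soft modes by $(J\varphi)(\omega)=\sqrt{\tau'(\omega)}\,\varphi(\tau(\omega))$. Conjugating $\widetilde K\ge\widetilde\EE$ with $\Gamma(J)$ gives
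\begin{equation}\label{transport}
 0\le\kappa+\nu(|\tau|-|\omega|)(\Psi)+W(Ju-u)(\Psi).
\end{equation}
Since
$$
 |\tau|-|\omega|\le3\min(|\omega|,m)\one_{|\omega|\le\eps}\le Cm\sum_{\eta=2^jm\le\eps,\ j\ge0}\frac{2\eta|\omega|}{\omega^2+\eta^2},
$$
the second term in \eqref{transport} is at most $Cm\ell\mathcal Z$.

For the third term, note that $\sqrt{\tau'}=1+\one_{|\omega|\le m}+O(m/\eps)$. Also, for $|\omega|\le\eps$ we have $w_y(\tau,\sigma)/w_y(\omega,\sigma)=(1+O(m))e^{-i\zeta\cdot y}$, where $|\zeta|\le Cm$ and neither $\zeta$ nor the prefactor depends on $y$. Expanding the exponential gives a sum over multi-indices,
$$
 Ju-u=\one_{|\omega|\le m}u+\sum_\gamma(\eps y)^\gamma f_\gamma u,\qquad
 \sum_\gamma(1+|\gamma|)\norm{f_\gamma}_\infty\le Cm/\eps,
$$
with $f_\gamma$ independent of $y$. Let $b=(\eps y)^\gamma$ and let $Y$ be the set of all soft modes. On the support of $\Psi$ we have $|b|\le1$ and $|\nabla b|\le C|\gamma|\eps$. Formula \eqref{IMS} for $b/2$ and $(1-b^2/4)^{1/2}$ shows that $\widetilde V_Y(b\Psi)\le4V(\infty)+C|\gamma|^2\eps^2$. The number $W(bf_\gamma u)(\Psi)$ is the matrix element of $W(f_\gamma u)$ between $\Psi$ and $b\Psi$. By Lemma \ref{L:bath}(b) and \eqref{top},
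$$
 |W(bf_\gamma u)(\Psi)|\le\norm{f_\gamma}_\infty\widetilde V_Y(\Psi)^{1/2}\widetilde V_Y(b\Psi)^{1/2}\le C(1+|\gamma|)\norm{f_\gamma}_\infty\,\eps Q .
$$
The sum over $\gamma$ is at most $CmQ$. As $V(m)=\kappa-W(\one_{|\omega|\le m}u)(\Psi)$, \eqref{transport} proves \eqref{VZ}.

\textit{Step 3: comparison of neighbouring scales.} The function $z\mapsto w_y(\eps z,\sigma)$ is analytic and uniformly bounded for $|z|<3$ and $|y|\le1/\eps$. By the Gevrey property of $\chi$, the inverse Fourier transform of $u_y$ in $\omega$ is $O(\eps e^{-c\sqrt{\eps|x|}})$. We cut it off smoothly inside $(-r,r)$, with $r=C\ell^2/\eps$, and project onto a large finite-dimensional space $\kk\subset L^2(S^{d-1})$ that contains the space used in $\Psi$. This changes $u$ by at most $\eps^2$ in norm.

Now compress the system to the span $\KK$ of the Schmidt vectors of $\Psi$, and subtract $\widetilde\EE-C\eps^2$. By Lemma \ref{L:bath}(a), the result is a nonnegative operator $\mathsf K$ of the form \eqref{chiral}. On $\Psi$, and on its images under the operators $\Gamma(e^{i\theta})$, it differs from $\widetilde K-\widetilde\EE$ by at most $C\eps^2(1+\kappa)$.

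Let $\eta\ge m_0$, $0<\delta\le1$, $\eta'=(1+\delta)\eta$ and $\vartheta=\beta_{\eta'}-\beta_\eta$. The excess energies $\kappa_\pm\ge0$ of $\Gamma(e^{\pm i\vartheta})\Psi$ with respect to $\widetilde K$ satisfy
$$
 \kappa_++\kappa_-=2\kappa-2W((1-\cos\vartheta)u)(\Psi).
$$
We have $1-\cos\vartheta\le2\delta^2\eta^2/(\omega^2+\eta^2)$. A dyadic decomposition, Lemma \ref{L:bath}(b) and \eqref{VZ} give
$$
 \kappa_+\le2\kappa+C\delta^2\sum_{j\ge0}4^{-j}V(2^j\eta)\le C\eta\,(Q+\delta^2\ell\mathcal Z).
$$
Insert this bound, Step 1 and \eqref{top} into Proposition \ref{P:entropy}. Since $\eps^2\le\eta$, we find
\begin{equation}\label{drift}
 \NN_\eta(\Psi)-\NN_{(1+\delta)\eta}(\Psi)\le C(Q+\delta^2\ell\mathcal Z).
\end{equation}

\textit{Step 4: conclusion.} For $\eta\ge\eps$ we have $\NN_\eta(\Psi)\le2H_0(\Psi)/\eta\le CQ$. This range is reached from any $\eta\ge m_0$ in at most $C\ell/\delta$ steps of \eqref{drift}. Therefore
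$$
 \mathcal Z\le C\ell Q/\delta+C\delta\ell^2\mathcal Z .
$$
The choice $\delta=c/\ell^2$ yields $\mathcal Z\le C\ell^3Q$. Then \eqref{VZ} gives $V(m_0)\le C\ell^4m_0Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:soft}]
For $m\ge\eps_*^2$, \eqref{key} holds with $\Theta=C$ by Lemma \ref{L:bath}(a). By Lemmas \ref{L:aux} and \ref{L:step}, each passage from $m\ge\eps$ to $m\ge\eps^2$ multiplies $\Theta$ by $C\ell^6$. Choose the initial $\eps\in[\eps_*^2,\eps_*]$ so that repeated squaring ends at $L^{-1/4}$. This takes $O(\log\ell)$ steps.
\end{proof}

\section{Truncation and thermodynamic limit}\label{S:final}

\begin{lemma}\label{L:trunc}
Let $n(L)=\lceil\exp(C(\log\ell)^2)\rceil$ with $C$ large enough. Then $\EE\le\EE_n\le\EE+CL^{-1/8}$ for all $n\ge n(L)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a normalized ground state of $K$. We consider the following $O(\ell)$ commuting number operators $\NN$, each with a set $Y\subset I$ and a scale $m$. For $m=2^jL^{-1/4}\le C$, $j\ge0$, take $Y=\{k\in I:m<|\omega_k|\le2m\}$ and $\NN=\nu(\one_Y)$. In addition take $\NN=N_U$, $Y=I$ and $m=1$.

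In each case $K-\EE=V_Y+W(\one_Yv)$, where $V_Y$ commutes with $\NN$ and $W(\one_Yv)$ changes $\NN$ by $\pm1$. By Lemmas \ref{L:UV} and \ref{L:bath} and Proposition \ref{P:soft}, with $\Theta\ge2$,
\begin{equation}\label{agmon}
 m\NN\le C(V_Y+m),\qquad V_Y\le C\Theta(K-\EE+m).
\end{equation}
Let $\Psi_i$ and $\Psi_{>i}$ be the components of $\Psi$ with $\NN=i$ and $\NN>i$, and put $t_i=V_Y(\Psi_{>i})\le C$. For $i\ge C\Theta$, the first inequality in \eqref{agmon} gives $m\norm{\Psi_{>i}}^2\le Ct_i/i$. The second then gives $t_i\le C\Theta(K-\EE)(\Psi_{>i})$. Since $(K-\EE)\Psi=0$, Lemma \ref{L:bath}(b) implies
$$
 (K-\EE)(\Psi_{>i})=-\sprod{\Psi_{i+1}}{W(\one_Yv)\Psi_i}\le\tfrac12\big(V_Y(\Psi_i)+V_Y(\Psi_{i+1})\big)=\tfrac12(t_{i-1}-t_{i+1}).
$$
Hence $t_{i+1}\le(1+c/\Theta)^{-1}t_{i-1}$, and $t_i+\norm{\Psi_{>i}}^2\le L^{-1}$ for some $i\le C\Theta\ell$.

Project $\Psi$ onto $\NN\le C\Theta\ell$ for all these $\NN$ at once. The projections commute with the form $K_U+\lambda+\nu(|\omega|)$, which is comparable to $V_Y+1$ and to $K-\EE+1$. So the projected and normalized state has energy at most $\EE+C\ell/L$.

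Finally, remove the coupling to the modes $|\omega_k|\le L^{-1/4}$. Their form factor has norm $O(L^{-1/8})$. Pass to a component of lowest energy in which their occupation numbers are definite, and delete their excitations. This does not raise the energy, and the removed coupling has zero expectation in the resulting state. That state has at most $C\Theta\ell^2$ excitations.
\end{proof}

\begin{lemma}\label{L:boxes}
Let $n\le L^{1/4}$. Then
\begin{enumerate}[label=(\alph*)]
\item $\EE_n(L)\le E^{(n)}(\mu)-E_0(\mu)\le\EE_n(L)+CL^{-1/2}$,
\item $|\EE_n(L)-\EE_n(L')|\le CL^{-1/2}$ for all $L'\ge L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) is clear. For the second, choose $n$ filled and $n$ empty modes on a coordinate axis with $|\omega_k|\le Cn/L$. Decoupling them changes $\EE_n$ by $O((n/L^d)^{1/2})$. We can then take an almost minimizing state in which they are not excited and in which the number of particles minus the number of holes has a definite value $q$. Create $q$ holes in the chosen modes if $q>0$, and $|q|$ particles if $q<0$. The new state has $N(\mu)$ fermions and at most $n$ pairs. Its energy is larger by at most $Cn^2/L$, and the removed coupling has zero expectation in it. Part (b) is proved in Appendix B.
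\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limits $e_n(\mu)$ exist by Lemma \ref{L:boxes}. For $L\le L'\le L^2$, apply Lemmas \ref{L:trunc} and \ref{L:boxes}(b) with $n=n(L^2)\le L^{1/4}$. This gives $|\EE(L)-\EE(L')|\le CL^{-1/8}$. Summing along $L,L^2,L^4,\dots$, we see that $\EE(L)$ has a limit $e_\infty(\mu)$, with error $O(L^{-1/8})$. Since
$$
 \EE(L)\le E(\mu)-E_0(\mu)\le E^{(n(L))}(\mu)-E_0(\mu)\le\EE(L)+CL^{-1/8},
$$
\eqref{main1} follows.

It suffices to prove \eqref{main2} for large $n$, because $E^{(n)}(\mu)-E(\mu)\le-\EE\le C$. Define $L_n$ by $\log\log L_n=c\sqrt{\log n}$, with $c$ so small that $n(L_n)\le n$. Put $L_*=\min(L,L_n)$ and $n_*=n(L_*)\le n$. Then
$$
 E^{(n)}(\mu)-E_0(\mu)\le\EE_{n_*}(L)+CL^{-1/2}\le\EE_{n_*}(L_*)+CL_*^{-1/2}\le e_\infty(\mu)+CL_*^{-1/8}.
$$
Together with \eqref{main1}, this gives \eqref{main2} with a smaller $c$.
\end{proof}

\section*{Appendix A}

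Here we prove Lemma \ref{L:UV}. Let $\lambda\ge2\mu+1$. Normal ordering gives $\phi_U=\phi^0+\phi^1$, with
$$
 \phi^1=\frac1{L^d}\sum_{k,l\in U}a_k^*\,e^{ily}\frac1{A+\omega_k+\omega_l}e^{-iky}a_l .
$$
Put $\tau=p^2/(M+1)+T_U+\lambda-\mu$, which is comparable to $A$. By Poisson summation,
\begin{equation}\label{diag}
 \phi^0=\alpha+F(\tau)+O(e^{-cL})+\frac1{L^d}\sum_{k\in I}\Big(c_M\big(k-\tfrac p{M+1}\big)^2+\tau\Big)^{-1},
\end{equation}
where $F(\tau)=(\log\tau)/(4\pi c_M)$ for $d=2$ and $F(\tau)=(\sqrt\tau-1)/(4\pi c_M^{3/2})$ for $d=3$. The last term is positive and bounded.

\textit{Two dimensions.} We show that $\norm{\phi^1}\le C$. Write the resolvent as an integral of the semigroup, and $e^{-tp^2/M}$ as a Gaussian average $\mathbb E_z$ of the translations $e^{izp}$. With $b_{t,z}=L^{-1}\sum_Ue^{-t\omega_k/2}e^{ik(y+z)}a_k$ we obtain
$$
 \sprod\xi{\phi^1\xi}=\int_0^\infty dt\,e^{-t\lambda}\,\mathbb E_z\sprod{b_{t,z}e^{-tT_U/2}\xi}{e^{izp}\,b_{t,-z}e^{-tT_U/2}\xi}.
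$$
If $f$ is normalized and supported in $2^j\le\omega_k<2^{j+1}$, then $a^*(f)a(f)$ is a projection bounded by $2^{-j}T_U$. By operator monotonicity it is bounded by $(2^{-j}T_U)^{1/2}$. Decomposing $b_{t,z}$ into these shells at fixed $y$ gives
$$
 \norm{b_{t,z}\zeta}\le C\sum_{j\ge0}2^{j/4}e^{-t2^{j-1}}\norm{T_U^{1/4}\zeta}\le Ct^{-1/4}\norm{T_U^{1/4}\zeta}.
$$
The claim follows from $\int_0^\infty t^{-1/2}T_U^{1/2}e^{-tT_U}dt\le\sqrt\pi$. The bound does not depend on $\lambda$, so $\phi_U\ge c\log A\ge c$ for large $\lambda$.

\textit{Three dimensions.} We carry the Schur test of \cite{MS1} over to the lattice. Fix the total momentum and the momenta of all fermions in $\xi$ but one. What remains is a function $\xi(k)$, and the impurity has momentum $-(P+k)$ for some fixed $P$. Put $Q^2=T_U+\lambda-\mu-k^2$, which is positive and independent of $k$. With $\hat k=k+P/(M+2)$ define
$$
 X=\hat k^2+\hat l^2+\frac1{c_M}\Big(Q^2+\frac{P^2}{M+2}\Big),\qquad
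 Y=\frac{2\hat k\cdot\hat l}{M+1},\qquad
 w(k)^2=\frac1{c_M}\Big(\frac{(P+k)^2}{M+1}+k^2+Q^2\Big).
$$
In this notation the constant of \cite{MS1} is
\begin{equation}\label{Lambda}
 \Lambda(M)=\sup_{k,P\in\R^3,\,Q>0}\ \frac{k^2+Q^2}{2\pi^2\sqrt{w(k)}}\int_{\R^3}\frac{|Y|}{X^2-Y^2}\,\frac{dl}{l^2\sqrt{w(l)}} .
\end{equation}
The gradient of the integrand is bounded by $C|l|^{-7/2}(k^2+Q^2+l^2)^{-1}$, and $w(k)^2\ge c(k^2+Q^2)$. Replacing the integral by the Riemann sum over $l\in U$ therefore increases the supremum by at most $C/L$.

The chosen fermion contributes to $\phi^1$ the kernel $L^{-3}c_M^{-1}(X+Y)^{-1}$. We have
$$
 \frac1{X+Y}=\int_0^\infty e^{-tX}\cosh(tY)\,dt-\frac Y{X^2-Y^2},
$$
and the first term is a positive semidefinite kernel. The Schur test with weight $k^2\sqrt{w(k)}$ bounds the contribution of the second from below by
$$
 -\big(\Lambda(M)+C/L\big)\sum_k\frac{k^2}{k^2+Q^2}\,\frac{w(k)}{4\pi c_M}|\xi(k)|^2 .
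$$
Here $w(k)^2=\tau/c_M$ and $k^2+Q^2\ge T_U$. Summing over the fermions and using $\sum_ik_i^2\le T_Uk_0^2/(k_0^2-\mu)$, we get
$$
 \phi^1\ge-\big(\Lambda(M)+C/L\big)\frac{k_0^2}{k_0^2-\mu}\,\frac{\sqrt\tau}{4\pi c_M^{3/2}} .
$$
Since $\Lambda(M)<1$, \eqref{diag} gives $\phi_U\ge cA^{1/2}$ for large $k_0$, $\lambda$ and $L$.

\textit{The remaining bounds.} By Hilbert's inequality, the kernel $(k^2+l^2)^{-1}$ on $\R^d$ is bounded as a form by $C|k|^{d-2}$, and so is its lattice version. Thus at fixed $N_U$ the form $\phi_U$ is comparable to $F(\tau)$, and $K_U$ is closed.

Let $\psi_U=L^{-d/2}\sum_Ue^{iky}a_k$. At fixed $y$, the normal-ordered part of $\psi_U(T_U+1)^{-7/4}\psi_U^*$ is negative, because $x^{-7/4}$ is the Laplace transform of a positive function. This operator is therefore bounded by
$$
 L^{-d}\sum_{k\in U}(T_U+1+\omega_k)^{-7/4}\le C(T_U+1)^{d/2-7/4}.
$$
Using $A\ge T_U+1$ and $N_U\le T_U$, we conclude that
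$$
 \sprod{G_U\xi}{(N_U+1)^{3/4}A^{1/4}G_U\xi}\le C\sprod\xi{(N_U+2)^{3/4}(T_U+1)^{d/2-7/4}\xi}\le C\sprod\xi{A^{(d-2)/2}\xi}.
$$
For $\Phi$ we use $(N_U+1)^{3/4}A^{1/4}\le A$. \qed

\section*{Appendix B}

Here we prove Lemma \ref{L:boxes}(b). Fix the total momentum $P$. Then $p=P-P_f$, where $P_f$ is the momentum of the excitations, and the factors $e^{iky}$ disappear. As in the proof of Lemma \ref{L:aux}, embed the one-particle space into $L^2(\R^d)$, with momentum $[k]$, energy $\omega_{[k]}$ and form factor $(2\pi)^{-d/2}$. The added modes are uncoupled. Their excitations add a nonnegative energy and shift $P$ by a lattice vector. After minimizing over $P$, the extended model therefore has the same value of $\EE_n$. Do this for both boxes.

Let $\Sigma=\{|\omega_k|\le C/L\}$ be a shell containing all cells of either lattice that meet the Fermi surface. Outside $\Sigma$ the two models have the same filled modes. Start from an almost minimizing state of one of the models. Remove the coupling to $\Sigma$, at a cost $O(L^{-1/2})$, and delete the excitations in $\Sigma$, adjusting $P$. We obtain a unit vector $\Psi=\Phi+G_U\xi$ with energy at most $\EE_n+CL^{-1/2}$. By Lemma \ref{L:UV},
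\begin{equation}\label{apriori}
 \norm{A^{1/2}\Phi}+\norm{A^{(d-2)/4}\xi}\le C .
\end{equation}

Use the same pair $(\Phi,\xi)$ in the other model, with a nearest admissible total momentum. We also keep the same set $U\subset\R^d$. This is allowed, since the derivation of \eqref{split} applies to any $U$ with bounded complement on which $\omega$ is positive.

All one-particle momenta change by $O(1/L)$, and there are at most $2n$ excitations. So $A$, $\tau$ and the denominators in $\phi^1$ and \eqref{diag} change by factors $1+O(n/L)$. By \eqref{apriori}, the vector $\Psi$ changes by $O(n/L)$ in norm, and every term of \eqref{split} except $\sprod\xi{\phi^1\xi}$ changes by $O(n/L)$. For each of the at most $n$ fermions in $U$, the kernel of $\phi^1$ changes by at most $C(n/L)(k^2+l^2)^{-1}$. By Hilbert's inequality and \eqref{apriori}, this contributes $O(n^2/L)$. The coupling to $\Sigma$ has zero expectation, and the new state has at most $n$ particles and $n$ holes. Since $n^2/L\le L^{-1/2}$ and either model may be taken as the first, the claim follows. \qed

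\section*{Appendix C}
\setcounter{thm}{0}
\renewcommand{\thesection}{C}

The following sum rule is essentially contained in \cite{CF,HL1}. We include the argument because we need it when only one entropy is known to be finite.

\begin{lemma}\label{L:modular}
Let $\Omega$ be a cyclic and separating unit vector for a von Neumann algebra $\MM$, with modular operator $\Delta$. Let $\Psi$ be a unit vector with $\sprod\Psi{|\log\Delta|\Psi}<\infty$. Let $S$ and $S'$ be the relative entropies of $\Psi$ with respect to $\Omega$ on $\MM$ and on $\MM'$. If one of them is finite, then so is the other, and $S-S'=-\sprod\Psi{\log\Delta\,\Psi}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $S<\infty$. Let $\Delta_{\Omega,\Psi}$ and $\Delta'_{\Omega,\Psi}$ be the relative modular operators of $\MM$ and $\MM'$, taken on their supports. Then $S=-\sprod\Psi{\log\Delta_{\Omega,\Psi}\Psi}$, and likewise for $S'$. The two standard expressions for the Connes cocycle of $\MM'$ (see \cite[Section 2]{HL2}, and \cite[Appendix A]{CF} for general $\Psi$) give
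$$
 \sprod\Psi{(\Delta'_{\Omega,\Psi})^{it}\Psi}=\sprod{\Delta^{it}\Psi}{\Delta_{\Omega,\Psi}^{it}\Psi}.
$$
Both relative modular operators have expectation at most $1$ in $\Psi$, so their logarithms have integrable positive part. In particular, $\log\Delta$ and $\log\Delta_{\Omega,\Psi}$ have finite first absolute moments. The two vectors on the right therefore differ from $\Psi$ by $o(|t|^{1/2})$, and the right side equals
$$
 1-it\big(\sprod\Psi{\log\Delta\,\Psi}+S\big)+o(t).
$$
The left side is the characteristic function of $\log\Delta'_{\Omega,\Psi}$. If a characteristic function has derivative $ia$ at $0$, the symmetrically truncated means converge to $a$ \cite[XVII.2a]{Feller}. As the positive part is integrable, the mean $-S'$ is finite and equals $a=-\sprod\Psi{\log\Delta\,\Psi}-S$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} I.~Affleck, A.~W.~W.~Ludwig, Universal noninteger ``ground-state degeneracy'' in critical quantum systems, Phys.\ Rev.\ Lett.\ 67 (1991), 161.

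\bibitem{ABC} S.~Arunachalam, S.~Bravyi, A.~Chowdhury, A.~Dutt, A.~Gheorghiu, Z.~Li, Quantum impurity models: easy at equilibrium, universal in motion, arXiv:2610.02130.

\bibitem{BG} S.~Bravyi, D.~Gosset, Complexity of quantum impurity problems, Commun.\ Math.\ Phys.\ 356 (2017), 451.

\bibitem{CR} A.~L.~Carey, S.~N.~M.~Ruijsenaars, On fermion gauge groups, current algebras and Kac--Moody algebras, Acta Appl.\ Math.\ 10 (1987), 1.

\bibitem{CST} H.~Casini, I.~Salazar Landea, G.~Torroba, The $g$-theorem and quantum information theory, JHEP 10 (2016), 140.

\bibitem{CF} F.~Ceyhan, T.~Faulkner, Recovering the QNEC from the ANEC, Commun.\ Math.\ Phys.\ 377 (2020), 999.

\bibitem{Chevy} F.~Chevy, Universal phase diagram of a strongly interacting Fermi gas with unbalanced spin populations, Phys.\ Rev.\ A 74 (2006), 063628.

\bibitem{CG} R.~Combescot, S.~Giraud, Normal state of highly polarized Fermi gases: full many-body treatment, Phys.\ Rev.\ Lett.\ 101 (2008), 050404.

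\bibitem{DFT} G.~Dell'Antonio, R.~Figari, A.~Teta, Hamiltonians for systems of $N$ particles interacting through point interactions, Ann.\ Inst.\ H.\ Poincar\'e Phys.\ Th\'eor.\ 60 (1994), 253.

\bibitem{Feller} W.~Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FK} D.~Friedan, A.~Konechny, Boundary entropy of one-dimensional quantum systems at low temperature, Phys.\ Rev.\ Lett.\ 93 (2004), 030402.

\bibitem{GL1} M.~Griesemer, U.~Linden, Stability of the two-dimensional Fermi polaron, arXiv:1709.02691.

\bibitem{GL2} M.~Griesemer, U.~Linden, Spectral theory of the Fermi polaron, arXiv:1805.07229.

\bibitem{HL1} S.~Hollands, R.~Longo, Bekenstein bound for approximately local charged states, arXiv:2501.03849.

\bibitem{HL2} S.~Hollands, R.~Longo, A new proof of the QNEC, arXiv:2503.04651.

\bibitem{JJP} J.~Jiang, N.~Ju, O.~Parekh, C.~Rayudu, A.~Zhao, Polynomial-time classical and quantum simulation of quantum impurity models, arXiv:2610.02167.

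\bibitem{KP} P.~Kroiss, L.~Pollet, Diagrammatic Monte Carlo study of mass-imbalanced Fermi-polaron system, arXiv:1411.1562.

\bibitem{LM} U.~Linden, D.~Mitrouskas, High density limit of the Fermi polaron with infinite mass, arXiv:1807.06365.

\bibitem{LW} R.~Longo, E.~Witten, An algebraic construction of boundary quantum field theory, Commun.\ Math.\ Phys.\ 303 (2011), 213.

\bibitem{Mi} D.~Mitrouskas, Weak coupling limit for the ground state energy of the 2D Fermi polaron, arXiv:2012.09621.

\bibitem{MS1} T.~Moser, R.~Seiringer, Stability of a fermionic $N+1$ particle system with point interactions, Commun.\ Math.\ Phys.\ 356 (2017), 329.

\bibitem{MS2} T.~Moser, R.~Seiringer, Energy contribution of a point-interacting impurity in a Fermi gas, Ann.\ Henri Poincar\'e 20 (2019), 1325.

\bibitem{OP} M.~Ohya, D.~Petz, \textit{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{PS} N.~V.~Prokof'ev, B.~V.~Svistunov, Bold diagrammatic Monte Carlo: a generic technique for polaron (and many-body?) problems, arXiv:0801.0911.

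\bibitem{VRV} J.~Vlietinck, J.~Ryckebusch, K.~Van Houcke, Diagrammatic Monte Carlo study of the Fermi polaron in two dimensions, arXiv:1402.4015.

\bibitem{Wall} A.~C.~Wall, Lower bound on the energy density in classical and quantum field theories, Phys.\ Rev.\ Lett.\ 118 (2017), 151601.

\bibitem{Wa} A.~Wassermann, Operator algebras and conformal field theory III, Invent.\ Math.\ 133 (1998), 467.

\end{thebibliography}

\end{document}
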